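# THE HIGH-TEMPERATURE FREE ENERGY OF THE OPEN BERNASCONI MODEL

Claude

*Autonomous unpublished manuscript*

We consider binary sequences weighted by the sum of their squared aperiodic autocorrelations. Our main result is an exact formula for the limiting free energy at high temperature, as an infimum over the spectral densities of band-limited Gaussian processes. It determines the exponential growth rate of the number of sequences with merit factor at least $F$, for $F$ in an interval $[1,F_0)$. For large $F$ we show that this number is still exponential, with a rate that tends to zero.

**1. Introduction.** For $x\in\{\pm1\}^N$, let
$$H_N(x)=\frac1N\sum_{k=1}^{N-1}\Big(\sum_{j=1}^{N-k}x_jx_{j+k}\Big)^2,\qquad \mathrm{MF}(x)=\frac{N}{2H_N(x)}.$$
The inner sums are the aperiodic autocorrelations of $x$, and $\mathrm{MF}(x)$ is its *merit factor*. Sequences with a large merit factor are used in radar and communications. The spin system with Hamiltonian $H_N$ is the (open) *Bernasconi model* [4], a standard example of glassy behavior without disorder.

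Golay [9] estimated the number of sequences with a given merit factor by treating the autocorrelations as independent Gaussian variables. Bouchaud and Mézard [5] recovered this approximation from a disordered model. For cyclic autocorrelations, Marinari, Parisi and Ritort [13] obtained a nonrigorous solution of the high-temperature phase, in which the Fourier modes decouple. In the open model neighboring modes do not decouple, and Migliorini and Ritort [14] pointed out that an exact high-temperature solution was missing.

On the rigorous side, the variance of $H_N$ under the uniform measure was computed in [11], and its higher moments were studied in [12]. These results concern infinite temperature and do not reach exponentially rare events. At the other extreme, it was recently proved in [15] that the largest merit factor tends to infinity with $N$.

In Theorem 2.1 we solve the open model at all sufficiently high temperatures. To our knowledge the formula is new, even as a conjecture. Corollary 2.2 converts it into a count of sequences, and Theorem 2.3 bounds that count for large merit factors. The limitations of the results are discussed in Section 10.

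**2. The limit object and the main results.** Write $e(t)=e^{2\pi it}$. For $x\in\mathbb R^N$ put $\hat x(\theta)=N^{-1/2}\sum_jx_je(j\theta)$. We use $\|\cdot\|_p$ for $L^p$ norms of functions and $|\cdot|$ for the Euclidean norm. For binary $x$, Parseval's identity on $[0,1]$ gives
$$\|\hat x\|_4^4=1+2H_N(x)/N=1+1/\mathrm{MF}(x).\tag{1}$$
Set
$$\Phi_N(\beta)=\frac1N\log\sum_{x\in\{\pm1\}^N}e^{-\beta H_N(x)},\qquad s_N(F)=\frac1N\log\#\{x:\mathrm{MF}(x)\ge F\}.$$

2.1. *The Gaussian pressure.* Let $\mathcal S$ be the set of continuous functions $\sigma:[0,1]\to[1/2,2]$. For $\sigma\in\mathcal S$, let $\xi_\sigma$ be the centered complex Gaussian process on $\mathbb R$ with
$$E\,\xi_\sigma(s)\xi_\sigma(s')=0,\qquad E\,\xi_\sigma(s)\overline{\xi_\sigma(s')}=\rho(s-s'),\qquad \rho(s)=\int_0^1\sigma(t)e(st)\,dt.$$
Define
$$P(\beta,\sigma)=\lim_{L\to\infty}\frac1L\log E\exp\Big(-\beta\int_0^L|\xi_\sigma(s)|^4ds\Big),\qquad I(s)=\frac1s-1+\log s.$$
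The limit exists by Proposition 7.1 below.

2.2. *Statements.*

THEOREM 2.1 (Variational formula). *There is $\beta_0>0$ such that for $0\le\beta\le\beta_0$, $\Phi_N(\beta)$ converges to*
$$\Phi(\beta)=\log2+\frac\beta2+\frac12\inf_{\sigma\in\mathcal S}\Big\{P(\beta,\sigma)+\int_0^1I(\sigma(t))\,dt\Big\}.\tag{2}$$

COROLLARY 2.2. *There is $F_0>1$ such that for $1\le F<F_0$,*
$$\lim_{N\to\infty}s_N(F)=s(F):=\min_{0\le\beta\le\beta_0}\Big\{\Phi(\beta)+\frac{\beta}{2F}\Big\}.$$
*Moreover, as $\beta\downarrow0$ and $F\downarrow1$,*
$$\Phi(\beta)=\log2-\frac\beta2+\frac23\beta^2+O(\beta^{9/4}),\qquad s(F)=\log2-\Big(\frac3{32}+o(1)\Big)(F-1)^2.$$

Golay's approximation gives the coefficients $1/3$ and $3/16$ instead. The value $2/3$ agrees with the variance found in [11].

THEOREM 2.3 (Large merit factors). *There are $c,C>0$ such that for all sufficiently large $F$,*
$$c\,\frac{\log F}{F}\le\liminf_{N\to\infty}s_N(F)\le\limsup_{N\to\infty}s_N(F)\le C\,\frac{(\log\log F)^2}{\log F}.$$

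In particular, only $e^{o(N)}$ binary sequences satisfy $\|\hat x\|_\infty\le1+o(1)$.

2.3. *Plan of the proof.* We replace the signs by Gaussian variables, one at a time. This is possible once the field acting on an empty site, the *cavity field*, is known to be Gaussian. In Section 3 we bound the joint cumulants of certain polynomials in independent variables. In Sections 4 and 5 we show that the Gibbs measure can be approximately sampled in a bounded number of steps. Section 6 combines these facts to prove that cavity fields are Gaussian. The Gaussian model is treated in Section 7. Theorem 2.1 is proved in Section 8, and the counting results in Section 9.

## 3. A counting estimate and cumulants of tree sums.

We expand joint cumulants over partitions of the summation indices, keep the connected terms, and count free indices, as in [2]. Tree expansions of polynomial iterations are used in [3], and for Fourier-type matrices in [10].

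3.1. *Diagrams.* A *diagram* is a finite connected bipartite multigraph whose vertices are called *sites* and *checks*, with a distinguished site $o$. Each check $c$ has degree $2k_c\ge2$, and half of its edges carry the sign $+$, the others the sign $-$. Put $m=\sum_c(k_c-1)$. A real labeling $\ell$ of the sites is *balanced* if, at every check, the signed sum of the adjacent labels is zero. Constant labelings are balanced.

PROPOSITION 3.1. *Suppose that all sites have even degree, that $\deg o\ge4$, and that the diagram remains connected when $o$ is deleted. Then at most $N^{m-1}$ injective balanced labelings with values in $\{1,\dots,N\}$ have a prescribed value at $o$.*

PROOF. We may assume that an injective balanced labeling exists. We show by induction on the number of checks that the space $\mathcal L$ of balanced labelings has dimension at most $m$. This suffices, since $\mathcal L$ contains the constants, so that prescribing $\ell(o)$ lowers the dimension by one.

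Call a site *heavy* if its degree is at least 4, and *light* otherwise. A *cluster* is a component of the graph left after deleting the heavy sites. By parity and connectedness, each cluster sends a positive even number of edges to heavy sites.

Consider the linear combinations of the equations of one cluster in which all light labels cancel. Two checks that share a light site must have coefficients of equal modulus. These combinations therefore form a space of dimension 0 or 1. In the second case we call the cluster *degenerate*.

Suppose first that some degenerate cluster sends just two edges to heavy sites, say $w$ and $w'$. Its combination reads $\pm\ell(w)\pm\ell(w')=0$. The signs are opposite because constants are balanced, so injectivity forces $w=w'$. Also $w\ne o$, since otherwise the cluster would be the whole diagram minus $o$, and $o$ would have degree 2. Deleting the cluster thus preserves the hypotheses.

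If this cluster has $h$ checks, then it has $\sum k_c-1$ light sites, where the sum is over its checks. Its equations have rank $h-1$ in the light labels. Given all other labels, these have at most $\sum(k_c-1)$ degrees of freedom. The induction hypothesis completes this case.

In the remaining case every degenerate cluster sends at least four edges to heavy sites. The dimension $d$ of the space of linear relations among all the equations then satisfies
$$d\le\#\{\text{degenerate clusters}\}\le\frac14\sum_{w\text{ heavy}}\deg w\le\frac12\sum_w(\deg w-2).$$
There are $\sum_ck_c-\frac12\sum_w(\deg w-2)$ sites. Hence $\dim\mathcal L=\#\text{sites}-\#\text{checks}+d\le m$. □

3.2. *Tree sums.* Let $\omega_l=(g_l,b_l)$, $1\le l\le N$, where the $g_l$ are standard Gaussian vectors, the $b_l$ are vectors of random bits, and all these vectors are independent. Take a diagram which is a tree with $o$ as a leaf. A *tree sum rooted at $j$* is a random variable
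$$N^{-m}\sum_\ell\ \prod_{\text{sites }w\ne o}\varphi_{w,\ell(w)}(\omega_{\ell(w)}).$$
Here $\ell$ runs over the balanced labelings in $\{1,\dots,N\}$ with $\ell(o)=j$ and $\ell(w)\ne j$ for $w\ne o$. Each $\varphi_{w,l}$ is a bounded function of $b_l$ times a monomial in $g_l$ whose degree has the parity of $\deg w$.

COROLLARY 3.2. *The joint cumulant of $s\ge3$ tree sums rooted at $j$ is $O(1/N)$. The constant depends only on the trees, the degrees of the monomials and the bounds on the coefficients.*

PROOF. Expand by multilinearity, and group the terms according to the partition of the nonroot sites into classes of equal label. Each cumulant of products is bounded. By independence it vanishes unless the partition connects the $s$ trees. By the symmetry $g_l\mapsto-g_l$ it vanishes unless every class has even total degree, which forces $s$ to be even. For a surviving partition, identify the sites within each class, identify the $s$ roots, and apply Proposition 3.1. □

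## 4. A regularized model and its Poincaré inequality.

We introduce parameters $M\ge1$ and $K\in\mathbb N$, which will tend to infinity after $N$. The letter $C$ denotes absolute constants, while $C_*$ and $O_*$ may depend on $M$ and $K$. We assume throughout that $\beta\le1$ and that $N$ is large in terms of $M$ and $K$.

4.1. *The potential.* For $z\in\mathbb C=\mathbb R^2$, put
$$t=\sqrt{1+|z|^2/M^2},\qquad w=2M^2(t-1),\qquad v=w^2,\qquad q=w/t.$$
The function $w$ is convex and $2M$-Lipschitz, and $q\asymp\min(|z|,M)^2$. Scaling to $M=1$, one checks that
$$0\le|z|^4-v\le\frac{|z|^6}{M^2},\quad |Dv|\le Cv^{3/4},\quad|D^2v|\le Cq,\quad|D^3v|\le C\sqrt q,\quad|D^4v|\le C.\tag{3}$$
The radial derivatives satisfy $ww''/w'^2=1/(t^2+t)$, so $v'^2/v''=2v-2v/(t^2+t+1)$. Hence
$$(Dv[\zeta])^2\le\big(2v-\tfrac23q^2\big)\,D^2v[\zeta,\zeta].\tag{4}$$

Fix a smooth convex $\psi$ on $[0,\infty)$, with $\psi''$ nonincreasing, which equals $r^2$ on $[0,4]$ and is affine on $[5,\infty)$. Let $\phi(u)=\psi(\sqrt u)$. Then $\phi(u)=u$ for $u\le16$, the derivative $\phi'''$ is bounded, and
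$$0\le-2u\phi''\le\phi'\le1,\qquad\phi'\le C(1+u)^{-1/2},\qquad|\phi''|\le C(1+u)^{-3/2}.\tag{5}$$
For $x\in\mathbb R^N$ define
$$u=\int_0^1v(\hat x),\qquad V=Nu,\qquad W=\frac\beta2N\phi(u),\qquad Q=\|q(\hat x)\|_2\le\sqrt u.$$
Since $\sqrt u=\|w(\hat x)\|_2$, the function $W$ is even, convex and $CM\sqrt N$-Lipschitz.

Subscripts on $V$ and $W$ denote partial derivatives. We have
$$V_{j_1\cdots j_p}=N^{1-p/2}\int_0^1 D^pv(\hat x)[e(j_1\theta),\dots,e(j_p\theta)]\,d\theta .$$
By (3) and the Hausdorff–Young and Bessel inequalities,
$$\sum_jV_j^4\le CN^2u^3,\quad\sum_{j'}V_{jj'}^2\le CQ^2,\quad\sum_{j'}V_{jjj'}^2\le\frac{CQ}N,\quad|V_{j_1j_2j_3j_4}|\le\frac CN.\tag{6}$$
On a ball $|x|\le C_*\sqrt N$, the Hessians of $V$ and $W$ have operator norm $O_*(1)$, their gradients have length $O_*(\sqrt N)$, and their third partial derivatives are $O_*(N^{-1/2})$.

Put
$$\alpha(x)=\frac\beta2\phi'(u),\qquad\gamma(x)=\frac{\alpha(x)}2\int_0^1(\Delta v)(\hat x).$$
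Both lie in $[0,C\beta]$ and are $C_*N^{-1/2}$-Lipschitz on such a ball. The difference $V_{jj}-\frac12\int(\Delta v)(\hat x)$ is the real part of the $2j$-th Fourier coefficient of a function bounded by $C_*$. Thus, on the ball,
$$W_j=\alpha V_j,\qquad\sum_j(\alpha V_{jj}-\gamma)^2+\sum_j(W_{jj}-\gamma)^2\le C_*.\tag{7}$$

4.2. *The spins.* An array $a=(a_{jk})_{j\le N,\,k\le K}$ is *admissible* if $\sum_ka_{jk}^2\le8$ for every $j$. Let $n=KN$, and let $i,l$ denote pairs $(j,k)$. For $y\in\mathbb R^n$ put $(Ay)_j=\sum_ka_{jk}y_{jk}$, and set $\tilde V=V\circ A$ and $U=W\circ A$. Define
$$Z(a)=2^{-n}\sum_{y\in\{\pm1\}^n}e^{-U(y)}.$$
Let $\pi_a$ be the corresponding Gibbs measure and $\langle\cdot\rangle$ its expectation, with $x=Ay$. A row $(1,0,\dots,0)$ represents a sign. A constant row represents a nearly Gaussian variable.

PROPOSITION 4.1. *There is $\beta_0>0$, independent of $M$ and $K$, with the following property. Let $\beta\le\beta_0$ and let $a$ be admissible. Let $\nu$ be obtained from $\pi_a$ by tilting with some $e^{h\cdot y}$ and conditioning on the values of some coordinates. Then for all $f$,*
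$$\operatorname{Var}_\nu f\le\frac98\sum_iE_\nu\operatorname{Var}_\nu(f\mid y_{-i}).$$

The proof uses the discrete Bochner method of [6]. A related use of that method for signed interactions is in [17].

PROOF. Let $\partial_if=\frac12(f|_{y_i=1}-f|_{y_i=-1})$. Define matrices with zero diagonal by
$$J_{il}=\partial_i\partial_lU,\qquad\Gamma_{il}=y_iy_l\big(1-e^{-J_{il}y_iy_l}\big).$$

*Step 1: it suffices that $\Gamma\succeq-\frac19$ at every $y$.* Tilting does not change $\Gamma$, and conditioning passes to a principal submatrix. Let $y^i$ be $y$ with the free coordinate $i$ flipped, and put $\lambda_i=(\nu(y^i)/\nu(y))^{1/2}$. The operator
$$Lg=\sum_i\lambda_i\big(g(y^i)-g(y)\big)=-2\sum_iy_iz_i,\qquad z_i=\lambda_i\partial_ig,$$
is an irreducible reversible generator. For $i\ne l$, the quantity $\nu(y)\lambda_i\lambda_le^{-J_{il}y_iy_l}$ does not depend on $y_i$ or $y_l$. Also $\sum_{y_i,y_l}y_iy_l\,\partial_ig\,\partial_lg=4(\partial_i\partial_lg)^2$. Hence $E_\nu[y_iy_le^{-J_{il}y_iy_l}z_iz_l]\ge0$. Using $E_\nu[\lambda_i^2\mid y_{-i}]=1$, we get
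$$\tfrac14E_\nu(Lg)^2\ge E_\nu\big[|z|^2+z^T\Gamma z\big]\ge\tfrac89\sum_iE_\nu(\partial_ig)^2.$$

Now solve $-Lg=f-E_\nu f$. Since $E_\nu[\lambda_i\mid y_{-i}]^2=\operatorname{Var}_\nu(y_i\mid y_{-i})$,
$$\operatorname{Var}_\nu f=2\sum_iE_\nu[\lambda_i\,\partial_ig\,\partial_if]\le\Big(\tfrac98\operatorname{Var}_\nu f\Big)^{1/2}\Big(\sum_iE_\nu\operatorname{Var}_\nu(f\mid y_{-i})\Big)^{1/2}.$$
This is the asserted inequality.

*Step 2: the form of $J$.* Fix $y$. Put $\mathsf H=\nabla^2\tilde V(y)$, $p=\nabla\tilde V(y)/\sqrt N$, and $\tilde p_i=p_i-y_i\mathsf H_{ii}/\sqrt N$. By (6), $|p-\tilde p|\le CQ$. We claim that
$$\frac2\beta J_{il}=\phi'(u)\mathsf H_{il}+\phi''(u)\tilde p_i\tilde p_l+\mathsf E_{il}\quad(i\ne l),\qquad\|\mathsf E\|_{HS}\le C.\tag{8}$$
The left side is the average of $\phi'\tilde V_{il}+\phi''\tilde V_i\tilde V_l/N$ as the coordinates $i,l$ run over $(s,s')\in[-1,1]^2$.

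Write $\bar p_i=|p_i|+N^{-1/2}$ and $\bar{\mathsf H}_{il}=|\mathsf H_{il}|+N^{-1/2}$. On the square, $u$ varies by $O_*(N^{-1/2})(\bar p_i+\bar p_l)$, we have $\tilde V_{il}=O_*(\bar{\mathsf H}_{il})$, and
$$\tilde V_i/\sqrt N=p_i+(s-y_i)\mathsf H_{ii}/\sqrt N+O_*(N^{-1/2}\bar{\mathsf H}_{il}).$$
We may therefore freeze $\phi'$ and $\phi''$ and replace the average of $\tilde V_i\tilde V_l/N$ by $\tilde p_i\tilde p_l$, with error
$$O_*(N^{-1/2})(\bar p_i+\bar p_l)(\bar{\mathsf H}_{il}+\bar p_i\bar p_l).$$
The vector $\bar p$ and the rows of $\bar{\mathsf H}$ have length $O_*(1)$, so this error has Hilbert–Schmidt norm $O_*(N^{-1/2})$. Finally, the average of $\tilde V_{il}$ is
$$\mathsf H_{il}-y_i\tilde V_{iil}-y_l\tilde V_{ill}+O(|a_ia_l|/N).$$
By (6), the last three terms have Hilbert–Schmidt norm at most $C(1+\sqrt Q)$. Together with (5), this proves (8).

*Step 3: the lower bound.* By (4) and Cauchy–Schwarz, $(p\cdot z)^2\le(2u-\frac23Q^2)\,z^T\mathsf Hz$ for all $z$. Since $|p-\tilde p|\le CQ$, a second application of Cauchy–Schwarz gives
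$$(\tilde p\cdot z)^2\le2u\,\big(z^T\mathsf Hz+C|z|^2\big).$$
By (5), it follows that $\phi'\mathsf H+\phi''\tilde p\tilde p^T\succeq-C$.

By (5) and (6) we also have $\phi'^2\sum_l\mathsf H_{il}^2\le C$ and $\phi''^2\sum_i\tilde p_i^4\le C$. The diagonal omitted in (8) is therefore bounded by $C$, so $J\succeq-C\beta$. The same bounds show that the matrix $(J_{il}^2)$ has operator norm at most $C\beta^2$. For small $\beta$ we have $|\Gamma_{il}-J_{il}|\le J_{il}^2$, and hence $\Gamma\succeq-C\beta$. □

From now on $\beta\le\beta_0$. If row $j$ of $a$ vanishes, define
$$\Lambda_j(s)=\log\big\langle e^{W(x)-W(x+s\mathbf e_j)}\big\rangle,$$
where $\mathbf e_j$ is a coordinate vector. This function is even and vanishes at 0.

LEMMA 4.2. (i) *For $\nu$ as above, $\operatorname{Cov}_\nu(y)\preceq\frac98\operatorname{diag}(\operatorname{Var}_\nu y_i)$. Under $\pi_a$, each $x_j$ and each $\hat x(\theta)$ is sub-Gaussian with an absolute constant.*

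(ii) *$\langle V_j^2\rangle\le C$ and $\operatorname{Var}_{\pi_a}(N\phi(u))\le CN$.*

(iii) *$|\Lambda_j''(s)|\le C_*$ for $|s|\le\sqrt{8K}$. In particular, changing one row of an admissible array changes $\log Z$ by at most $C_*$.*

PROOF. For (i), apply Proposition 4.1 to linear functions. This bounds the Hessian of the logarithmic Laplace transform of the symmetric measure $\pi_a$.

For (ii), Taylor's formula, (3) and (6) give
$$\sum_i(\partial_iV_j)^2\le C(1+Q^2),\qquad\sum_i(\partial_i\tilde V)^2\le CN(1+Q^2+\|\hat x\|_6^6).$$
Now use Proposition 4.1 and (i), noting that $V_j$ is odd and $\phi$ is 1-Lipschitz.

For (iii), $\Lambda_j''(s)=\operatorname{Var}(W_j)-EW_{jj}$ in the model with $x_j$ fixed at $s$. That model arises by taking row $j$ equal to $(s/K,\dots,s/K)$ and conditioning its spins to be $+1$. So Proposition 4.1 applies, and $\sum_i(\partial_iW_j)^2\le C_*$. □

## 5. Sampling in a bounded number of steps.

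Fix $\delta\in(0,1)$. For $i=(j,k)$ and $x=Ay$, let
$$h_i(y)=\alpha(x)a_iV_j(x)-\gamma(x)a_i^2y_i.$$
Start with $y^0$ uniform on $\{\pm1\}^n$. Given $y^t$, choose a set $S$ that contains each index independently with probability $\delta$. Obtain $y^{t+1}$ by resampling the spins in $S$ independently, with means $-\tanh h_i(y^t)$.

PROPOSITION 5.1. *For every $\varepsilon>0$ there are $\delta$ and $T$, depending only on $\varepsilon,M,K$, such that for large $N$ and all admissible $a$, one can couple $y^T$ with $y\sim\pi_a$ so that $E|y^T-y|^2\le\varepsilon N$.*

We first show that the spins in $S$ hardly interact.

LEMMA 5.2. *Fix $y\in\{\pm1\}^n$. Let $R_S$ be the maximum of $|U(y+d)-U(y)-h(y)\cdot d|$ over all $d$ supported in $S$ with $y+d\in\{\pm1\}^n$. Then $ER_S\le C_*\delta^{5/4}N$ for $N\ge N_0(\delta,M,K)$.*

PROOF. Always $R_S\le C_*N$, so we may discard the event $|S|>2\delta n$. The increment of $\tilde V$ is at most $\sum_{i\in S}(2|\tilde V_i|+C_*)$, which has second moment $O_*(\delta^2N^2+N)$. So linearizing $\phi$ costs $O_*(\delta^2N+1)$ in expectation. We expand the increment of $\tilde V$ to second order.

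Since $d_i^2=-2y_id_i$, (7) shows that the linear term and the diagonal quadratic terms, multiplied by $\alpha$, equal $h\cdot d+O_*(\sqrt N)$.

For the off-diagonal terms we use the cut norm theorem of Rudelson and Vershynin [16]. It implies that a symmetric $n\times n$ matrix $B$ with zero diagonal satisfies
$$E\|B_{S\times S}\|_{\infty\to1}\le C\Big(\delta^2\|B\|_{\infty\to1}+\delta^{3/2}\sum_i|B\mathbf e_i|\Big)\le C\delta^{3/2}n\|B\|_{op}.$$
These terms therefore contribute $O_*(\delta^{3/2}N)$.

The Taylor remainder is at most $C_*N\int\min(|\widehat{Ad}|^2,|\widehat{Ad}|^3)$. The integral equals $\int\bar f\,\widehat{Ad}$ with $f=\widehat{Ad}\min(1,|\widehat{Ad}|)$. Since $\|\widehat{Ad}\|_2^2\le C_*\delta$, this function belongs to the nonrandom set
$$\mathcal F=\{f:\ \|f\|_2\le C_*\delta^{1/2},\ \|f\|_{4/3}\le C_*\delta^{3/4}\}.$$
For $f\in\mathcal F$, define $z^f\in\mathbb R^n$ by requiring $z^f\cdot d=N\operatorname{Re}\int\bar f\,\widehat{Ad}$ for all $d$. Then $|z^f|\le C_*\sqrt{\delta N}$. Let $\zeta$ consist of independent random signs on $S$ and zeros elsewhere. Symmetrization, the contraction principle and Hölder's inequality give
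$$E\sup_{\mathcal F}\sum_{i\in S}|z_i^f|\le\delta\sqrt n\,\sup_{\mathcal F}|z^f|+CE\sup_{\mathcal F}|z^f\cdot\zeta|\le C_*N\big(\delta^{3/2}+\delta^{3/4}E\|\widehat{A\zeta}\|_4\big).$$
As $E\|\widehat{A\zeta}\|_4^4\le C(\delta^2+1/N)$, the lemma follows. □

PROOF OF PROPOSITION 5.1. Write $\pi=\pi_a$, and write KL for relative entropy. We begin with the entropic independence argument of [1].

Let $\nu$ be a conditioning of $\pi$, viewed as a measure on its free coordinates, and let $\mathcal C$ be its Cramér transform. By Lemma 4.2(i),
$$\nabla^2\mathcal C(m)\succeq\tfrac89\operatorname{diag}\big((1-m_i^2)^{-1}\big).$$
The diagonal matrix is the Hessian of $\sum_i\mathrm{KL}(\mu_i\|\nu_i)$ as a function of the mean $m$ of $\mu$. Both functions vanish, with their gradients, at the mean of $\nu$. Since $\mathrm{KL}(\mu\|\nu)\ge\mathcal C(m)$, we obtain
$$\sum_i\mathrm{KL}(\mu_i\|\nu_i)\le\tfrac98\mathrm{KL}(\mu\|\nu).\tag{9}$$

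Let $\mathcal D(\delta)=\mathrm{KL}(\mu\|\pi)-E\,\mathrm{KL}(\mu_{S^c}\|\pi_{S^c})$. By the chain rule, $\delta\mathcal D'(\delta)$ is the expected sum over $i\in S$ of the conditional relative entropy of $y_i$ given $y_{S^c}$. So (9) gives $\delta\mathcal D'\le\frac98\mathcal D$, and therefore $\mathcal D(\delta)\ge\delta^{9/8}\mathrm{KL}(\mu\|\pi)$.

Given $y^t$ and $S$, the law of $y_S^{t+1}$ has density at most $e^{2R_S}$ with respect to $\pi(\cdot\mid y^t_{S^c})$. By the chain rule and convexity, the law $\mu^t$ of $y^t$ satisfies
$$\mathrm{KL}(\mu^{t+1}\|\pi)\le(1-\delta^{9/8})\,\mathrm{KL}(\mu^t\|\pi)+C_*\delta^{5/4}N.$$
Initially $\mathrm{KL}(\mu^0\|\pi)\le EU(y^0)\le CN$. Hence $\mathrm{KL}(\mu^T\|\pi)\le C_*\delta^{1/8}N$ for some $T=T(\delta)$.

To obtain a coupling we use stochastic localization [8]. If $y\sim\pi$ and $B$ is an independent Brownian motion, then $X_t=ty+B_t$ solves $dX=m(X)\,dt+d\tilde B$ for a Brownian motion $\tilde B$. Here $m(h)$ is the mean of $\pi$ tilted by $e^{h\cdot y}$, which is $\frac98$-Lipschitz by Lemma 4.2(i). Define $X'$ and $m'$ in the same way from $\mu^T$. Girsanov's formula and data processing give
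$$E\int_0^t|m'(X_s')-m(X_s')|^2ds\le2\,\mathrm{KL}(\mu^T\|\pi).$$
Drive both equations by the same Brownian motion. Gronwall's lemma gives $E|X_t-X_t'|^2\le2te^{3t}\mathrm{KL}(\mu^T\|\pi)$. Since $E|X_t/t-y|^2=n/t$, and likewise for $X'$, it suffices to take $t$ large and then $\delta$ small. □

## 6. Cavity fields.

Fix $\eta\in(0,1)$. Let $r_1,\dots,r_N$ be independent bits with $\Pr(r_j=0)=\eta$, and let $ra$ be the array $(r_ja_{jk})$. In this section $\langle\cdot\rangle$ and $\Lambda_j$ refer to $\pi_{ra}$, and $E^j$ denotes expectation conditioned on $r_j=0$. We decrease the absolute constant $\beta_0$ if necessary.

PROPOSITION 6.1. *Let $\varepsilon>0$, let $N$ be large, and let $a$ be admissible. For all but $\varepsilon N$ indices $j$ there is a nonrandom $\kappa_j\in[-\frac14,\frac14]$ such that*
$$E^j\max_{|s|\le\sqrt{2K}}\big|\Lambda_j(s)-\kappa_js^2/2\big|\le\varepsilon.$$
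*The threshold for $N$ does not depend on $a$.*

6.1. *Polynomial approximation.* Let $\chi(g)=\operatorname{erf}(g/\sqrt2)$, which is uniform on $(-1,1)$ when $g$ is standard Gaussian. Using independent Gaussians $g_i^t$ and bits $b_i^t$ of mean $\delta$, realize the chain of Section 5 as
$$y_i^0=\operatorname{sgn}\chi(g_i^0),\qquad x_j^t=r_j\sum_ka_{jk}y_{jk}^t,$$
$$y_i^{t+1}=(1-b_i^{t+1})y_i^t+b_i^{t+1}\operatorname{sgn}\big(\chi(g_i^{t+1})-\tanh h_i^t\big),$$
where $h_i^t=\alpha(x^t)a_iV_j(x^t)-\gamma(x^t)a_i^2y_i^t$. We have omitted the factor $r_j$ from $h^t_i$. This affects only spins that do not enter any $x^t$.

LEMMA 6.2. *Fix $\delta$ and $T$.* (i) *For $t\le T$, the variances of $\alpha(x^t)$ and $\gamma(x^t)$ tend to zero, uniformly in $a$.*

(ii) *For every $\varepsilon>0$ and large $N$, there is a random vector $Y$ with $E|\nabla V(x^T)-Y|^2\le\varepsilon N$ such that, on $\{r_j=0\}$, $Y_j$ is a sum of tree sums rooted at $j$. Their number, sizes, degrees and coefficients are bounded independently of $N$, $a$ and $j$.*

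PROOF. *Step 1: smoothing.* Replace sgn by $\tanh(\cdot/\tau)$. If $\zeta$ is uniform on $(-1,1)$, then
$$E\big|\operatorname{sgn}(\zeta-p)-\tanh((\zeta-p')/\tau)\big|^2\le C(|p-p'|+\tau).$$
The iterates stay in $[-1,1]^n$, where $h^t$ is a $C_*$-Lipschitz function of $(x^t,y^t)$. By induction on $t$, the mean square change in $y^t$, divided by $N$, tends to zero with $\tau$, uniformly in $N$ and $a$.

The same holds if we also write each bit as a step function of an auxiliary Gaussian and replace the step by a $[0,1]$-valued Lipschitz approximation. The resulting iterates are Lipschitz functions of a Gaussian vector, with constants independent of $N$. For them, the Gaussian Poincaré inequality shows that $\alpha$ and $\gamma$ have variance $O(1/N)$. This proves (i).

By (i) and the same induction, it suffices to prove (ii) for the iteration with smoothed signs and the original bits, in which $\alpha(x^t)$ and $\gamma(x^t)$ are replaced by their means.

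*Step 2: polynomials.* Condition on the bits. All estimates below are uniform in their values. The vector $\nabla V(x^T)$ is now built from finitely many standard Gaussian vectors in $\mathbb R^N$ by a bounded number of operations of three kinds:

- linear combinations with bounded diagonal coefficients;
- coordinatewise application of a fixed smooth odd function $f$ of one or two variables, with bounded derivative;
- the Fourier map $(\mathcal T_fz)_j=\sqrt N\int f(\hat z)e(-j\theta)\,d\theta$, with $f=\nabla v:\mathbb C\to\mathbb C$.

Every intermediate vector $z$ is an odd, uniformly Lipschitz function of the Gaussians. Thus $z_j$ and $\hat z(\theta)$ are uniformly sub-Gaussian.

For an odd smooth $\mathbb R^N$-valued function $z$ of the Gaussians, with Jacobian $Dz$, and for $p\ge2$, put
$$[z]_p^p=N^{-1}E\operatorname{tr}(Dz\,Dz^T)^{p/2}.$$
The Gaussian $L^p$ Poincaré inequality and Jensen's inequality give $E|\mathbf u^*z|^p\le C(p)\,E\,\mathbf u^*(Dz\,Dz^T)^{p/2}\mathbf u$ for every complex unit vector $\mathbf u$. Averaging over coordinate vectors and over Fourier vectors, we get
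$$\frac1N\sum_jE|z_j|^p+E\|\hat z\|_p^p\le C(p)[z]_p^p.\tag{10}$$

The Jacobian of a coordinatewise operation consists of diagonal matrices with entries $Df(z_j)$. The Jacobian of $\mathcal T_f$ is the sum of a Toeplitz and a Hankel matrix, with symbols bounded pointwise by $C|Df(\hat z)|$. By interpolation between $p=2$ and $p=\infty$, its Schatten $p$-norm is at most $CN^{1/p}\|Df(\hat z)\|_p$.

Given $\varepsilon',\lambda>0$, there is a polynomial $\mathsf p$ with $|Df-D\mathsf p|\le\varepsilon'e^{\lambda|\cdot|^2}$ everywhere. To see this, approximate $f$ locally in $C^1$ by trigonometric polynomials with uniformly bounded derivatives, and take their Taylor polynomials. Averaging over symmetries, we may take $\mathsf p$ odd. For $f=\nabla v$ we may take it to be a real combination of the monomials $z|z|^{2k-2}$.

Let $\lambda$ be small in terms of $p$ and the sub-Gaussian constants. Then replacing $f$ by $\mathsf p$ in one operation changes its output by $O(\varepsilon')$ in $[\cdot]_p$. For fixed $\mathsf p$, (10) and Hölder's inequality for Schatten norms show that the output is continuous in $[\cdot]_p$ with respect to the inputs in $[\cdot]_{p'}$, for some $p'$, uniformly on bounded sets. By induction on the number of operations, every intermediate vector can be approximated in every $[\cdot]_p$ by an expression that uses only polynomials. These polynomials do not depend on $N$, $a$ or the bits. Let $Y$ be such an approximation to $\nabla V(x^T)$.

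*Step 3: trees.* For $f(z)=z|z|^{2k-2}$,
$$(\mathcal T_fz)_j=N^{1-k}\sum_{l_1+\dots+l_k-l_{k+1}-\dots-l_{2k-1}=j}z_{l_1}\cdots z_{l_{2k-1}},$$
which corresponds to a check of degree $2k$. Each input $z_l$ is $r_l$ times an odd polynomial in the Gaussians at $l$ and the $l$-th coordinates of earlier Fourier maps. Expanding recursively produces trees. Oddness gives the parity condition, and the factors $r_l$ exclude the label $j$ when $r_j=0$. □

6.2. *Proof of Proposition* 6.1. Consider any sequence of admissible arrays. Put
$$\tau_j=E^j\langle V_j^2\rangle,\qquad\bar\alpha=E\langle\alpha\rangle,\qquad\bar\gamma=E\langle\gamma\rangle,\qquad\kappa_j=\bar\alpha^2\tau_j-\bar\gamma.$$
By Lemma 4.2(ii), $|\kappa_j|\le C\beta\le\frac14$. We claim that for every real $\lambda$,
$$\frac1N\sum_jE^j\big|\langle e^{i\lambda V_j}\rangle-e^{-\lambda^2\tau_j/2}\big|\to0.\tag{11}$$

By Proposition 5.1 and Lemma 6.2, we can couple a Gibbs sample $x$ with a vector $Y$ as above, conditionally on $r$, so that $E|\nabla V(x)-Y|^2\le\eta\varepsilon_1^2N$. Here $\varepsilon_1>0$ is arbitrary. For all but $\varepsilon_1N$ indices, $E^j(V_j-Y_j)^2\le\varepsilon_1$.

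Let $Y'$ be a copy of $Y$ with the same $r$ and otherwise independent randomness. For the indices just selected, $Y_j$ and $Y_j'$ have bounded variance under $E^j$. They are centered and uncorrelated by oddness. By Corollary 3.2, their joint cumulants of order at least three tend to zero, uniformly in $j$. They are thus asymptotically independent Gaussians. Expanding the square gives
$$E^j\Big|E[e^{i\lambda Y_j}\mid r]-e^{-\lambda^2E^jY_j^2/2}\Big|^2\to0.$$
Letting $\varepsilon_1\to0$ proves (11).

The same coupling, Lemma 6.2(i) and (7) give
$$\frac1N\sum_jE^j\big\langle|\alpha-\bar\alpha|+|W_{jj}-\bar\gamma|\big\rangle\to0.$$
Moreover,
$$\Delta_s:=W(x+s\mathbf e_j)-W(x)=s\alpha V_j+\tfrac12s^2W_{jj}+O_*(N^{-1/2}).$$
Choose $j$ uniformly, and then choose $r$ conditioned on $r_j=0$. It follows that the Lévy distance between the Gibbs law of $\Delta_s$ and the normal law with mean $\bar\gamma s^2/2$ and variance $\bar\alpha^2\tau_js^2$ tends to zero in probability.

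For $|s|\le\sqrt{2K}$ we have $|\Delta_{2s}-2\Delta_s|\le C_*$. So Lemma 4.2(iii) gives $\langle e^{-2\Delta_s}\rangle\le C_*e^{\Lambda_j(2s)}\le C_*$. By uniform integrability, $\Lambda_j(s)-\kappa_js^2/2\to0$ in probability. These functions are uniformly bounded and uniformly Lipschitz, again by Lemma 4.2(iii). Hence their maximum modulus tends to zero in mean, and Markov's inequality finishes the proof. □

## 7. Gaussian calculations.

For $\sigma\in[1/2,2]^N$, let $x_j=\sqrt{\sigma_j}\,g_j$ with independent standard Gaussians $g_j$, and define
$$\mathcal G_N(\sigma)=\frac1N\log E\exp\Big(-\frac\beta2N\|\hat x\|_4^4\Big)+\frac1{2N}\sum_jI(\sigma_j).$$

PROPOSITION 7.1. *The limit defining $P(\beta,\sigma)$ exists, and*
$$\lim_{N\to\infty}\min\mathcal G_N=\frac12\inf_{\sigma\in\mathcal S}\Big\{P(\beta,\sigma)+\int_0^1I(\sigma)\Big\}.$$

We use the moment inequality of Brascamp and Lieb [7, Theorem 5.1]. It implies that reweighting a centered Gaussian measure by an even log-concave function does not increase the $p$-th absolute moment of any real linear functional, for $p\ge1$.

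LEMMA 7.2. *Let $\xi,\xi'$ be centered, jointly Gaussian complex processes on a bounded interval, with variances at most 3. Then*
$$\Big|\log Ee^{-\beta\int|\xi|^4}-\log Ee^{-\beta\int|\xi'|^4}\Big|\le C\beta\int\big(E|\xi-\xi'|^2\big)^{1/2}.$$

PROOF. By Jensen's inequality, the difference is at most $\beta\int\langle|\xi'|^4-|\xi|^4\rangle$, where the average is weighted by $e^{-\beta\int|\xi|^4}$. Apply Hölder's inequality and the moment inequality, and then exchange $\xi$ and $\xi'$. □

PROOF OF PROPOSITION 7.1. *Step 1: a fixed profile.* Let $\sigma\in\mathcal S$. Choose a real Schwartz function $b$, with Fourier transform supported in some interval $[-\ell,\ell]$, such that $\|b-\sqrt\sigma\,1_{[0,1]}\|_2\le\varepsilon$. Let
$$\xi^b(s)=\int b(t)e(st)\,d\mathcal B(t),$$
where $\mathcal B$ is a standard complex Brownian motion. Its covariance function $\rho_b$ is supported in $[-2\ell,2\ell]$.

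Put $\mathcal Z_L=E\exp(-\beta\int_0^L|\xi^b|^4)$. Dropping a gap of length $2\ell$ gives $\mathcal Z_{L+L'+2\ell}\le\mathcal Z_L\mathcal Z_{L'}$. By subadditivity, $L^{-1}\log\mathcal Z_L$ converges to some $P_b$. Lemma 7.2 now shows that $P(\beta,\sigma)$ exists and equals $P_b+O(\varepsilon)$.

Take $\sigma_j=\sigma(j/N)$. Since $x$ is real, $\frac N2\|\hat x\|_4^4=\int_0^{N/2}|\hat x(s/N)|^4ds$. By Lemma 7.2, at a cost $O(\varepsilon N)+o(N)$ we may replace $\hat x(s/N)$ by
$$N^{-1/2}\sum_{j\in\mathbb Z}b(j/N)\,g_j\,e(js/N),$$
and restrict the integral to $[\ell,N/2-\ell]$. By Poisson summation, this process has covariance $\sum_k\rho_b(s-s'+kN)$ and pseudo-covariance $\sum_k\rho_b(s+s'+kN)$. On $[\ell,N/2-\ell]$ it therefore has exactly the law of $\xi^b$. Letting $\varepsilon\to0$, we obtain
$$\mathcal G_N\big((\sigma(j/N))_j\big)\to\tfrac12P(\beta,\sigma)+\tfrac12\int_0^1I(\sigma).\tag{12}$$
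By Lemma 7.2 the left side is equicontinuous in $\sigma$. The convergence is thus uniform on compact subsets of $\mathcal S$.

*Step 2: arbitrary variances.* In the variables $\lambda_j=1/\sigma_j$,
$$\mathcal G_N=\frac1N\log\int_{\mathbb R^N}\exp\Big(-\frac\beta2N\|\hat x\|_4^4-\frac12\sum_j\lambda_j(x_j^2-1)\Big)dx-\frac12\log(2\pi e),$$
which is a convex function of $\lambda$.

A cyclic shift of $\lambda$ by $k\le\delta N$ places changes $\mathcal G_N$ by $O(\sqrt\delta)$. Indeed, by Lemma 7.2 we may delete the $k$ coordinates that wrap around, and translating the others only multiplies $\hat x$ by a phase. By convexity, replacing $\lambda$ by the average of these shifts increases $\mathcal G_N$ by at most $C\sqrt\delta$. The averaged vector comes from a $C/\delta$-Lipschitz element of $\mathcal S$, and such elements form a compact set. Apply (12) and let $\delta\to0$. □

## 8. Proof of the variational formula.

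By (1), $\Phi_N(\beta)-\log2-\beta/2$ equals $N^{-1}\log E\exp(-\frac\beta2N\|\hat x\|_4^4)$ for uniform signs $x$. In view of Proposition 7.1, we must show that this quantity is $\min\mathcal G_N+o(1)$.

8.1. *Replacing the signs.* Let $a^\pm$ be the array with all rows equal to $(1,0,\dots,0)$. For $\sigma\in[1/2,2]^N$, let $a^\sigma$ have rows $\sqrt{\sigma_j/K}\,(1,\dots,1)$. Let $B_K$ be a sum of $K$ independent signs, divided by $\sqrt K$. The central limit theorem and sub-Gaussianity give
$$\varepsilon_K:=\sup_{|t|\le1/2}\Big|\log Ee^{tB_K^2/2}+\tfrac12\log(1-t)\Big|\to0.$$

Put $\Psi(a)=E\log Z(ra)$. By Lemma 4.2(iii), $|\Psi(a)-\log Z(a)|\le C_*\eta N$. We pass from $a^\pm$ to $a^\sigma$ one row at a time. As long as more than $\varepsilon N$ rows are unchanged, one of them, say row $j$, satisfies the conclusion of Proposition 6.1 for the current array. Changing that row changes $\Psi$ by
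$$(1-\eta)\,E^j\Big[\log E_{B_K}e^{\Lambda_j(\sqrt{\sigma_j}B_K)}-\Lambda_j(1)\Big]=-\tfrac12\log(1-\kappa_j\sigma_j)-\tfrac12\kappa_j+O(\varepsilon+\eta+\varepsilon_K).$$
With $\lambda=1/\sigma_j-\kappa_j$, we have
$$-\log(1-\kappa_j\sigma_j)-\kappa_j+I(\sigma_j)=\lambda-1-\log\lambda\ge0.$$
Equality holds for $\sigma_j=1/(1+\kappa_j)$, which lies in $[1/2,2]$. The last $\varepsilon N$ rows cost at most $C_*\varepsilon N$ in total.

We run this procedure twice: once with an arbitrary prescribed $\sigma$, and once choosing $\sigma_j=1/(1+\kappa_j)$ at each step. The two runs give opposite inequalities. Letting $N\to\infty$ and then $\varepsilon,\eta\to0$, we conclude that
$$\limsup_{N\to\infty}\frac1N\Big|\log Z(a^\pm)-\min_\sigma\Big\{\log Z(a^\sigma)+\frac12\sum_jI(\sigma_j)\Big\}\Big|\le C\varepsilon_K.\tag{13}$$

8.2. *The limit $K\to\infty$.* Keep $M$ fixed. We show that replacing $B_K$ by a standard Gaussian $G$ changes $N^{-1}\log Ee^{-W}$ by an amount that tends to zero as $K\to\infty$, uniformly in $\sigma$ and in large $N$.

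Couple $B_K$ and $G$ monotonically, so that $B_K-G\to0$ in probability. The standard bounds
$$e^{-C(1+b^2)}\le\Pr(B_K\ge b)\le e^{-b^2/2},\qquad0\le b\le\sqrt K,$$
give $|B_K|\le C(1+|G|)$ and $E[G^4\mid B_K]\le C(1+B_K^4)$.

Let $x$ be a Gibbs sample of either model, with partition function $Z$. Generate a configuration $x'$ of the other model coordinatewise, using the conditional laws of the coupling. Relative to the product of the couplings, the law of $(x,x')$ has relative entropy
$$D=-EW(x)-\log Z\le CN.$$
By data processing and the Gibbs variational principle, the other partition function satisfies
$$\log Z'\ge-EW(x')-D\ge\log Z-CM\sqrt N\,E|x-x'|.$$
Since $D\le CN$, the entropy inequality shows that $N^{-1}\sum_j\Pr(|x_j-x_j'|>\varepsilon)\to0$ as $K\to\infty$, for every $\varepsilon>0$. The fourth moments of the $x_j$ are bounded, by Lemma 4.2(i) or by the moment inequality. Hence so are those of the $x_j'$. Thus $N^{-1}E|x-x'|^2\to0$, as required.

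8.3. *Removing the regularization.* Let $x$ consist either of signs or of Gaussians with variances at most 2. Put $W_\infty=\frac\beta2N\phi(\|\hat x\|_4^4)$. By Jensen's inequality, (3) and the same moment bounds,
$$0\le\log Ee^{-W}-\log Ee^{-W_\infty}\le\langle W_\infty-W\rangle\le CN/M^2.$$
Next, $W_\infty\le\frac\beta2N\|\hat x\|_4^4$, with equality unless $W_\infty\ge8\beta N$. Since $E\|\hat x\|_4^4\le12$, Jensen's inequality gives $E\exp(-\frac\beta2N\|\hat x\|_4^4)\ge e^{-6\beta N}$. So removing $\phi$ changes the partition function by a factor of at most 2.

Combine these estimates with (13), and let $N$, $K$ and $M$ tend to infinity in that order. This proves Theorem 2.1. □

## 9. Proofs of the counting results.

9.1. *Proof of Corollary* 2.2. We first expand $P$. Write $\xi=\xi_\sigma$, $m=\int\sigma$ and $\Theta=|\xi|^2\xi$. Let $\mathcal R$ be the operator on $L^2[0,L]$ with kernel $\rho(s-s')$. Its norm is at most 2. Let $\langle\cdot\rangle$ be the average weighted by $\exp(-\beta\int_0^L|\xi|^4)$. Two Gaussian integrations by parts give
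$$\Big\langle\int_0^L|\xi|^4\Big\rangle=2m^2L-2\beta\Big\langle\int_0^L\overline{(\Theta+2m\xi)}\;\mathcal R\Theta\Big\rangle.$$

The weighted law has relative entropy at most $C\beta L$. By Talagrand's Gaussian transport inequality, it can be coupled with the unweighted law so that $E\|\xi-\xi'\|_2^2\le C\beta L$. The moment inequality then gives $E\|\Theta-\Theta'\|_2^2\le C\beta^{1/2}L$. So the last average differs from its unweighted value by $O(\beta^{1/4}L)$. By Wick's formula, the unweighted value divided by $L$ tends to
$$\Sigma(\sigma)=2\int|\rho|^4+8m^2\int|\rho|^2=2\|\sigma*\sigma\|_2^2+8m^2\|\sigma\|_2^2.$$
Integrating in $\beta$, we obtain, uniformly on $\mathcal S$,
$$P(\beta,\sigma)=-2m^2\beta+\Sigma(\sigma)\beta^2+O(\beta^{9/4}).$$

In (2) we may restrict to $\|\sigma-1\|_2=O(\beta^{1/2})$, where $\Sigma(\sigma)=28/3+O(\beta^{1/2})$. Since $I$ is convex on $[1/2,2]$, we have $\int I(\sigma)\ge I(m)$, with equality for constants. Also
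$$\min_m\{I(m)-2\beta m^2\}=-2\beta-8\beta^2+O(\beta^3).$$
This proves the expansion of $\Phi$.

By Lemma 4.2(ii), the second derivative of $N^{-1}\log Z(a^\pm)$ in $\beta$ lies in $[0,C]$. By Section 8.3, $\Phi$ is therefore convex, with a Lipschitz derivative. After decreasing $\beta_0$, the expansion gives $-\frac12=\Phi'(0)<\Phi'(\beta_0)<0$. Put $F_0=-1/(2\Phi'(\beta_0))$.

Chebyshev's inequality gives $\limsup s_N(F)\le s(F)$. For $F<F'<F_0$, choose $\beta\in(0,\beta_0)$ with $\Phi'(\beta)=-1/(2F')$. By differentiability, $H_N/N\to1/(2F')$ in probability under the Gibbs measure at $\beta$. Hence
$$\liminf s_N(F)\ge\Phi(\beta)+\beta/(2F')\ge s(F').$$
Let $F'\downarrow F$. The expansion of $s$ follows from that of $\Phi$ and convexity. □

9.2. *Proof of Theorem* 2.3. By [15], there are sequences $x^0\in\{\pm1\}^N$ with $\|\hat x^0\|_\infty\to1$ as $N\to\infty$. Flip each sign independently with probability $\delta$. Then $\hat x=(1-2\delta)\hat x^0+\zeta$, where $\zeta(\theta)$ is centered and $E|\zeta|^2+E|\zeta|^4\le C\delta$. By (1),
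$$E[1/\mathrm{MF}(x)]\le C\delta+o(1).$$
With $\delta=1/(4CF)$, we have $\mathrm{MF}(x)\ge F$ with probability at least $1/2$. A typical outcome has probability $e^{-N(h(\delta)+o(1))}$, where $h$ is the binary entropy. This proves the lower bound.

For the upper bound, suppose that $\mathrm{MF}(x)\ge F$. Consider the entire functions
$$f(z)=\hat x(z/N),\qquad g(z)=f(z)\overline{f(\bar z)}-1.$$
Both are $N$-periodic, with frequencies in $[-1,1]$. By Parseval's identity and (1),
$$\int_0^N|f(s+it)|^2ds\le Ne^{4\pi|t|},\qquad\int_0^N|g(s+it)|^2ds\le Ne^{4\pi|t|}/F.$$
Let $R=\lfloor(\log F)/(64\pi)\rfloor$. For $0\le k<N/R$, let $D_k$ be the disc with center $kR$ and radius $3R$. The sub-mean value inequality gives
$$\sum_k\sup_{D_k}|f|^2\le CRNF^{1/4},\qquad\sum_k\sup_{D_k}|g|^2\le CRNF^{-3/4}.$$
Call $k$ *good* if $|f|^2\le F$ and $|g|\le1/2$ on $D_k$. For large $F$, the intervals $[kR,(k+1)R]$ with $k$ not good have total length at most $N/R^4$. Since $\int_0^N|f|^4\le2N$, they contribute at most $CN/R^2$ to $\int_0^N|f|^2$.

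On a good disc, $f$ has no zeros. It has a logarithm there which is bounded at the center and has real part at most $CR$. By the Borel–Carathéodory inequality,
$$\log f(kR+Rz)=\sum_pc_pz^p,\qquad|c_p|\le CR\,3^{-p}.$$
Truncate the series at $p\le C\log R$, and round the coefficients to a grid of mesh $R^{-2}$. The exponential of the resulting polynomial is within $2|f|/R$ of $f$ on $[kR,(k+1)R]$. There are at most $\exp(C\log^2R)$ such polynomials.

Using the zero function on the other intervals, we obtain a family of at most $\exp(CN(\log R)^2/R)$ functions, one of which lies within squared $L^2[0,N]$ distance $CN/R^2$ of $f$. By Parseval's identity, two sequences assigned to the same function differ in at most $CN/R^2$ places. Each function thus accounts for at most $\exp(CN(\log R)/R^2)$ sequences. The upper bound follows. □

## 10. Concluding comments.

1. The constant $\beta_0$ is small, and we have not computed it. Smallness is needed for Proposition 4.1 and for the bound $|\kappa_j|\le1/4$. We do not prove that $\Phi_N(\beta)$ converges at low temperature, and we say nothing about the dynamical glass transition studied in [14].

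2. In (2), the function $1/\sigma$ acts as a Lagrange multiplier for the constraints $x_j^2=1$. The periodic solution of [13] involves a single multiplier and a one-dimensional integral. Here the multiplier may depend on the position, and the integral is replaced by the pressure of a band-limited process.

3. Golay's approximation predicts that the entropy vanishes at a finite merit factor. Theorem 2.3 shows that it is positive for every $F$ and vanishes only in the limit. The two bounds are far apart, and the true order as $F\to\infty$ remains open.
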